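\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\be}{{\bf E}}
\newcommand{\bp}{{\bf P}}
\newcommand{\R}{\mathbb R}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\at}{{\rm at}}
\newcommand{\cg}{\mathcal G}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf The $p$-spin model with external field:}\\[2mm]
{\Large\bf the exact range of the central limit theorem for the overlap}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
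For every $p\ge3$, odd or even, and every field $h>0$, we determine the temperatures at which the overlap of the Ising $p$-spin model satisfies a central limit theorem with convergence of moments. This happens if and only if $\beta<\beta_c(p,h)$, an explicit threshold at which replica symmetry is lost. Below $\beta_c$ we also obtain exponential moments and the constant term of the free energy. At $\beta_c$ the overlap is still self averaging, but no moment of order greater than two stays bounded on the scale $N^{-1/2}$. The threshold lies on the Almeida-Thouless line for large fields, and strictly before it for small fields.
\end{abstract}

\section{Introduction}

The high temperature phase of the Sherrington-Kirkpatrick (SK) model with external field has recently been described up to its boundary. Gaussian fluctuations of the overlap were first obtained for small $\beta$ (see \cite{GT,Tbk}). Lopatto \cite{L} proved that replica symmetry holds up to the Almeida-Thouless line, and Kusuoka and Nakajima \cite{KN} extended the central limit theorem to the open region bounded by this line.

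For $p$-spin interactions, the corresponding limit theorems are due to Bardina, M\'arquez-Carreras, Rovira and Tindel \cite{BMRT}. They assume $8p^2\beta^2\exp(16\beta^2p)<1/2$, which forces $\beta<1/(4p)$. The aim of this paper is to replace that assumption by a necessary and sufficient one.

Fix $p\ge3$ and $h>0$. For $\si\in\Sigma_N=\{-1,1\}^N$ let
$$
H(\si)=\beta\Big(\frac{p!}{2N^{p-1}}\Big)^{1/2}\sum_{i_1<\dots<i_p}g_{i_1,\dots,i_p}\si_{i_1}\cdots\si_{i_p},
\qquad
Z_N=\sum_\si\exp\Big(H(\si)+h\sum_i\si_i\Big),
$$
where the couplings are independent standard Gaussian variables. We write $\langle\cdot\rangle$ for the average over independent replicas $\si^1,\si^2,\dots$ drawn from the Gibbs measure, $\nu=\be\langle\cdot\rangle$, and $p_N=N^{-1}\be\log Z_N$. The overlap of a pair $J=\{l,l'\}$ of replicas is $R_J=R_{l,l'}=N^{-1}\si^l\cdot\si^{l'}$. Set
$$
\xi(x)=\frac{\beta^2}{2}x^p,\qquad \theta(x)=x\xi'(x)-\xi(x),\qquad
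\Delta_r(x)=\xi(x)-x\xi'(r)+\theta(r).
$$
Let $z,z'$ be independent standard Gaussian variables and $Y_v=h+\sqrt v\,z$. The replica symmetric functional and its stationarity equation are
\begin{equation}\label{qq}
\Phi(\beta,q)=\be\log2\cosh Y_{\xi'(q)}+\tfrac12\Delta_q(1),\qquad q=\be\tanh^2Y_{\xi'(q)}.
\end{equation}
This equation may have several solutions, and we parametrize them by $v=\xi'(q)$. Let
$$
Q(v)=\be\tanh^2Y_v,\quad a(v)=\be\sech^4Y_v,\quad
\alpha(v)=\frac{(p-1)v\,a(v)}{Q(v)},\quad
\beta(v)=\Big(\frac{2v}{pQ(v)^{p-1}}\Big)^{1/2}.
$$
The solutions are the numbers $q=Q(v)$ with $\beta(v)=\beta$. For such a solution $\alpha(v)=\xi''(q)a(v)$, so $\alpha(v)\le1$ is the Almeida-Thouless condition. For $x=v+\tau\ge v$ define
\begin{equation}\label{defD}
D(v,x)=2\be[W\log W]-\frac{p-1}{p}\,vQ(v)\Big[\Big(\frac xv\Big)^{\frac p{p-1}}-1\Big],\qquad
W=e^{-\tau/2}\frac{\cosh(Y_v+\sqrt\tau z')}{\cosh Y_v}.
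\end{equation}
We prove in Section \ref{scrit} that there are $0<v_c\le v_\at<\infty$ such that
$$
\{v:\alpha(v)\le1\}=(0,v_\at],\qquad \{v: D(v,x)\le0\mbox{ for all }x\ge v\}=(0,v_c],
$$
and that $\beta(\cdot)$ increases on $(0,v_\at]$. Put
$$
\beta_c=\beta(v_c),\qquad \beta_\at=\beta(v_\at).
$$
For $\beta\le\beta_\at$, unless otherwise stated, $v$ is the root of $\beta(v)=\beta$ in $(0,v_\at]$ and $q=Q(v)$ is the smallest solution of (\ref{qq}). We then write $\Phi(\beta)=\Phi(\beta,q)$, $s=\xi''(q)$, $\hat q=\be\tanh^4Y_v$, and
$$
\lambda_1=1-2q+\hat q=a(v),\qquad\lambda_2=1-4q+3\hat q<\lambda_1,\qquad\zeta=2q+q^2-3\hat q.
$$
For $0\le y<1/\lambda_1$ and pairs $I,J$, let $\mathcal C_{IJ}(y)=A\,{\bf 1}_{I=J}+B\,|I\cap J|+C$, where
$$
A=\frac{\lambda_1}{1-y\lambda_1},\qquad 2B=A-\frac{\lambda_2}{1-y\lambda_2},\qquad C=2B-\frac{\zeta}{(1-y\lambda_2)^2}.
$$

\begin{theorem}\label{tmain}
Let $p\ge3$, $h>0$ and $\beta>0$. The following are equivalent.
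\begin{itemize}
\item[{\rm(i)}] $\beta<\beta_c$.
\item[{\rm(ii)}] For some $q_0$ and $\delta>0$, $\ \sup_N\nu\big(|\sqrt N(R_{1,2}-q_0)|^{2+\delta}\big)<\infty$.
\item[{\rm(iii)}] For some $q_0$ and $\delta>0$, $\ \sup_N\nu\big(\exp\{\delta N(R_{1,2}-q_0)^2\}\big)<\infty$.
\item[{\rm(iv)}] For some $q_0$, $\sqrt N(R_{1,2}-q_0)$ converges under $\nu$, in law and with all its moments, to a centered Gaussian variable.
\end{itemize}
In that case $q_0=q$. Moreover, if $(\mathsf X_J)$ is the centered Gaussian array with covariance $\mathcal C_{IJ}(s)$, then for every polynomial $P$ in finitely many variables
\begin{equation}\label{clt}
\nu\Big(P\big((\sqrt N(R_J-q))_J\big)\Big)=\be P\big((\mathsf X_J)_J\big)+O(N^{-1/2}).
\end{equation}
In particular $\nu(R_{1,2}-q)=O(1/N)$.
\end{theorem}

\begin{theorem}\label{tfree}
{\rm(a)} If $\beta<\beta_c$, then
$$
\be\log Z_N=N\Phi(\beta)+\frac34\log(1-s\lambda_1)-\frac12\log(1-s\lambda_2)+\frac{s\zeta}{4(1-s\lambda_2)}-\frac{\xi''(1)-s}{4}+O(N^{-1/2}).
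$$
{\rm(b)} If $\beta=\beta_c$, then $p_N\to\Phi(\beta)$ and $R_{1,2}\to q$ in $\nu$-probability.

\noindent{\rm(c)} If $\beta>\beta_c$, then $\limsup p_N<\min_{x\in[0,1]}\Phi(\beta,x)$, and $R_{1,2}$ does not converge in $\nu$-probability to any constant.
\end{theorem}

It was suggested in \cite{BMRT} that the high temperature region ends at $\beta_\at$. The answer depends on the field. Let $S(x)=\log(2\cosh x)-x\tanh x$.

\begin{proposition}\label{pat}
{\rm(a)} If $e^{h/2}\ge1+(p-1)h$, then $\beta_c=\beta_\at$.

\noindent{\rm(b)} For fixed $p$ and $h\to0$, $\beta_\at\to\infty$ while $\limsup\beta_c\le2\sqrt{\log2}$.

\noindent{\rm(c)} For fixed $h$ and $p\to\infty$, $\beta_\at\to\infty$ while $\beta_c\to2\sqrt{S(h)}$.
\end{proposition}

Two questions are left open. At the single point $\beta=\beta_c$ we do not decide what happens to (ii) with $\delta=0$, or to convergence in law without moments. We also do not determine the intermediate fields for which $\beta_c=\beta_\at$.

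Let us compare these statements with earlier work. The limit of $p_N$ is given at all temperatures by the Parisi formula \cite{T06,P14}, and the inequality $D\le0$ is the known first order condition for a Dirac mass to minimize the Parisi functional (see \cite{JT,C17}). The new point here is that it defines an interval of temperatures, in the interior of which it is strict. For $h=0$ the threshold was characterized by Chen \cite{C19} and Zhou \cite{Z}. For even $p$, Aronow and Lopatto \cite{AL} proved that the law of the overlap converges to the Parisi measure; that theorem does not concern fluctuations. The two types of transition in Proposition \ref{pat} were predicted by de Oliveira and Fontanari \cite{OF}. The Almeida-Thouless condition for mixed models is studied in \cite{JT}, and mixtures for which it is insufficient are given in \cite{MS}.

Below $\beta_c$ we follow Talagrand's scheme (\cite{T06}, \cite[Chapters 1 and 13]{Tbk}), as \cite{KN} does for $p=2$: a bound for two coupled replicas gives exponentially small tails, and the cavity method does the rest. For odd $p$ the remainder in the two-replica bound has no sign in general. Chen \cite{C19} overcame this at $h=0$ by perturbing the coupled system so that its overlap matrix becomes symmetric and positive semidefinite. In a field this is not enough to treat overlaps smaller than $q$. We will see that the Almeida-Thouless condition forces a magnetization larger than $\sqrt{q/2}$, and that this restores the sign. At $\beta_c$, when the transition is discontinuous, we argue differently. Condition (ii) would imply a central limit theorem for the energy, and this contradicts Guerra's bound at distance $N^{-1/2}$ from $\beta_c$.

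Section \ref{scrit} constructs $\beta_c$, and Section \ref{scav} contains the cavity computations. Concentration of the overlap is proved in Section \ref{sover} and the limit theorems in Section \ref{sclt}. Section \ref{sopt} treats $\beta\ge\beta_c$, and Section \ref{sat} proves Proposition \ref{pat}. The letters $K$ and $c$ denote positive constants that may change from line to line. They never depend on $N$ or on the interpolation parameters.

\section{The critical temperature}\label{scrit}

Put $\kappa=1/(p-1)\le1/2$ and $b(v)=\be[\tanh^2Y_v\sech^2Y_v]>0$. Gaussian integration by parts gives $Q'=a-2b$.

\begin{lemma}\label{lat}
There is $v_\at\in(0,\infty)$ such that $\alpha<1$ on $(0,v_\at)$ and $\alpha>1$ on $(v_\at,\infty)$. On $(0,v_\at]$ we have $\beta'(v)>0$ and
\begin{equation}\label{magn}
\be\tanh Y_v>\sqrt{Q(v)/2}.
\end{equation}
\end{lemma}

\begin{pf}
The function $\sqrt v\,a(v)=(2\pi)^{-1/2}\int\sech^4(x)e^{-(x-h)^2/2v}dx$ is increasing. Hence $\alpha(\infty)=\infty$, while $\alpha(0+)=0$. At any point where $\alpha=1$,
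$$
(\log\alpha)'=\frac1v+\frac{a'}a-\frac{Q'}Q>\frac1v-\frac1{2v}-\frac\kappa v\ge0,
$$
so there is exactly one such point. Next, $(\log\beta^2)'=1/v-(p-1)Q'/Q>(1-\alpha)/v$. Finally $\be\tanh Y_v>0$, and the Gaussian Poincar\'e inequality, which is strict for non-affine functions, gives ${\rm Var}(\tanh Y_v)<va=\kappa\alpha Q\le Q/2$.
\end{pf}

Consider the Markov semigroup
$$
P_\tau f(x)=e^{-\tau/2}\sech(x)\,\be[(f\cosh)(x+\sqrt\tau z')],
$$
with generator $\mathcal L=\frac12\partial_x^2+\tanh(x)\partial_x$, and let $\gamma(v,\tau)=\be P_\tau\tanh^2(Y_v)$. Since $\mathcal L\tanh^2=\sech^4$, we have $0<\partial_\tau\gamma\le1$ and $\partial_\tau\gamma(v,0)=a(v)$. Since $\mathcal L\log\cosh=(1+\tanh^2)/2$, we have $2\be[W\log W]=\int_0^\tau\gamma(v,y)dy$. Thus
\begin{equation}\label{D1}
D(v,x)=\int_v^x\big[\gamma(v,y-v)-Q(v)(y/v)^\kappa\big]dy.
\end{equation}
If $\beta=\beta(v)$, $q=Q(v)$, $r\ge q$ and $\tau=\xi'(r)-v$, the substitution $y=\xi'(u)$ gives
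\begin{equation}\label{D2}
D(v,v+\tau)=\int_0^\tau\gamma(v,y)dy-(\theta(r)-\theta(q)).
\end{equation}

\begin{lemma}\label{lmono}
If $v\le v_\at$ and $x>v$, then $\partial_vD(v,x)>0$.
\end{lemma}

\begin{pf}
The function $P_\tau\sech^4$ is the product of $e^{-\tau/2}\sech$ and a Gaussian convolution of $\sech^3$. It is therefore even and nonincreasing on $[0,\infty)$. From $P_\tau\tanh^2=\tanh^2+\int_0^\tau P_y\sech^4dy$ we deduce that $\tanh\cdot(P_\tau\tanh^2)'\le2\tanh^2\sech^2$. Consequently, for fixed $y>v$,
$$
\frac{d}{dv}\gamma(v,y-v)=\be\big[(\tfrac12\partial_x^2-\mathcal L)P_{y-v}\tanh^2(Y_v)\big]\ge-2b.
$$
On the other hand, since $\alpha\le1$,
$$
\frac d{dv}\big[Q(v)(y/v)^\kappa\big]=(a-\kappa Q/v-2b)(y/v)^\kappa\le-2b(y/v)^\kappa<-2b.
$$
The integrand in (\ref{D1}) vanishes at $y=v$, so there is no boundary term.
\end{pf}

\begin{proposition}\label{pvc}
The set $\{v>0:D(v,x)\le0\mbox{ for all }x\ge v\}$ is an interval $(0,v_c]$ with $0<v_c\le v_\at$. If $v<v_c$, then $D(v,x)<0$ for all $x>v$. If $v_c<v_\at$, then $D(v_c,x_*)=0$ for some $x_*>v_c$.
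\end{proposition}

\begin{pf}
The set is closed in $(0,\infty)$. It lies in $(0,v_\at]$, because $D$ and $\partial_xD$ vanish at $x=v$ and $\partial_x^2D(v,v)=a-\kappa Q/v$. For small $v$, the concave function $Q(1+\tau/v)^\kappa$ exceeds $Q+1$ at $\tau=1$. It then dominates $\min(Q+\tau,1)\ge\gamma(v,\tau)$ for all $\tau$, so the set is not empty. If $v$ belongs to it and $v'<v$, Lemma \ref{lmono} gives $D(v',x)<D(\min(v,x),x)\le0$ for every $x>v'$.

Suppose that $v_c<v_\at$, and choose $v_n\downarrow v_c$ and $x_n>v_n$ with $D(v_n,x_n)>0$. The $x_n$ are bounded because $\gamma\le1$. They stay away from $v_c$ because $\alpha(v_c)<1$. Any limit point can be taken as $x_*$.
\end{pf}

\section{The cavity method}\label{scav}

\subsection{Notations and definitions}

For signs $x_1,\dots,x_N$, let $e_j$ be the sum of $x_{i_1}\cdots x_{i_j}$ over all $j$-tuples of distinct indices. Then $e_{j+1}=e_1e_j-j(N-j+1)e_{j-1}$. So $N^{-j}e_j$ is a polynomial in $e_1/N$ and $1/N$, and one finds
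\begin{equation}\label{cov}
\be H(\si^1)H(\si^2)=N\xi(R_{1,2})-\tfrac12\xi''(R_{1,2})+O(1/N).
\end{equation}

Let $\mathcal W_n$ be the finite dimensional space of arrays $(w_J)$, indexed by pairs of distinct positive integers, that are invariant under permutations of $\{n+1,n+2,\dots\}$. For $w\in\mathcal W_n$ and $k$ large, the sums $\sum_{J\subset\{1,\dots,k\}}w_J$ and $\sum_{l'\le k,\,l'\ne l}w_{l,l'}$ are polynomials in $k$. We denote their values at $k=0$ by $\sum^*_Jw_J$ and $w_{l\bullet}$. Explicitly,
$$
\sumstar_Jw_J=\sum_{l<l'\le n}w_{l,l'}-n\sum_{l\le n}w_{l,n+1}+\frac{n(n+1)}2w_{n+1,n+2},
$$
and $w_{l\bullet}=\sum_{l'\le n,\,l'\ne l}w_{l,l'}-nw_{l,n+1}$ for $l\le n$.

We recall the usual consequences of Gaussian integration by parts (see \cite[Chapter 1]{Tbk}). Suppose that a Hamiltonian contains a term $\sqrt\rho\,G_1+\sqrt{1-\rho}\,G_0$, where the centered Gaussian fields $G_0,G_1$ are independent of each other and of the rest. Suppose also that $\mathsf C={\rm Cov}\,G_1-{\rm Cov}\,G_0$ equals a constant $\mathsf C_{1,1}$ on the diagonal. If $F$ is a function of finitely many replicas and of the remaining disorder, then
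\begin{equation}\label{deriv}
\frac d{d\rho}\nu_\rho(F)=\sumstar_J\nu_\rho(F\mathsf C_J),\qquad
\frac d{d\rho}\be\log Z_\rho=\tfrac12\big(\mathsf C_{1,1}-\nu_\rho(\mathsf C_{1,2})\big).
\end{equation}
The first formula is unchanged if a constant is added to $\mathsf C$. When $|\mathsf C|\le K$, it implies
\begin{equation}\label{compar}
\nu_\rho(F)\le K\nu_{\rho'}(F)\qquad\mbox{for }F\ge0,\ \rho,\rho'\in[0,1].
\end{equation}

For the moment let $q\in[0,1]$ be arbitrary, and put $v=\xi'(q)$ and $X_J=R_J-q$. For $t\in[0,1]$ consider
$$
H_t(\si)=\sqrt tH(\si)+\sum_i\big(h+\sqrt{(1-t)v}\,z_i\big)\si_i,
$$
with independent standard Gaussian $z_i$. We write $\nu_t$ and $p_N(t)$ for the associated quantities, so that $\nu_1=\nu$. Set $\Phi_t=\be\log2\cosh Y_v+t\Delta_q(1)/2$ and $d_N(t)=\Phi_t-p_N(t)$. Then $d_N(0)=0$, and by (\ref{cov}) and (\ref{deriv})
\begin{equation}\label{dN}
Nd_N'(t)=\frac N2\nu_t\big(\Delta_q(R_{1,2})\big)+\frac14\nu_t\big(\xi''(1)-\xi''(R_{1,2})\big)+O(1/N).
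\end{equation}

Write $H=H^-+\si_Ng(\si)$, where $H^-$ and $g$ involve only the first $N-1$ spins. Put $\ep_l=\si_N^l$, $\ep_{\{l,l'\}}=\ep_l\ep_{l'}$ and $X_J^-=X_J-(\ep_J-q)/N$. As for (\ref{cov}), the covariance of $g$ is
\begin{equation}\label{Gamma}
\Gamma_J=\xi'(q+X_J^-)+N^{-1}\Gamma^*(X_J^-)+O(N^{-2}),
\end{equation}
also on the diagonal. Here $\Gamma^*$ is a polynomial whose coefficients are continuous in $(\beta,q)$. Let $\nu_{t,\rho}$ be obtained from $\nu_t$ by replacing the field acting on $\si_N$ by
$$
h+\sqrt{\rho t}\,g(\si)+\sqrt{(1-\rho t)v}\,z_N.
$$
Then $\nu_{t,1}=\nu_t$, and (\ref{deriv}), (\ref{compar}) apply with $\mathsf C_J=t\ep_J(\Gamma_J-v)$. Under $\nu_{t,0}$ the last spin is independent of the others and feels the field $Y_v$.

\subsection{The linear system}

Now let $\beta\le\beta_\at$, with $q$ as in the Introduction. The number
$$
M_{IJ}=\nu_{t,0}\big((\ep_I-q)\ep_J\big)=\nu_{t,0}\big((\ep_I-q)(\ep_J-q)\big)
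$$
equals $1-q^2$, $q-q^2$ or $\hat q-q^2$ according as $|I\cap J|=2,1$ or $0$. Define $M$ on $\mathcal W_n$ by $(Mw)_I=\sum^*_JM_{IJ}w_J$. Then
$$
M=\lambda_1{\rm Id}+(q-\hat q)U+(\hat q-q^2)V,\qquad (Uw)_{l,l'}=w_{l\bullet}+w_{l'\bullet},\quad(Vw)_I=\sumstar_Jw_J.
$$

\begin{lemma}\label{lalg}
For $0\le y<1/\lambda_1$, the operator ${\rm Id}-yM$ is invertible, and
$$({\rm Id}-yM)^{-1}M=A\,{\rm Id}+BU+CV.$$
\end{lemma}

\begin{pf}
Let $U_k,V_k$ be defined as $U,V$, but with genuine sums over $k$ replicas. Then $U_k^2=(k-2)U_k+4V_k$, $U_kV_k=V_kU_k=2(k-1)V_k$ and $V_k^2=\binom k2V_k$. On $\mathcal W_n$ these are polynomial identities in $k$, so they hold at $k=0$. Hence $\Pi=-U/2-V$ satisfies $\Pi^2=\Pi$, $\Pi V=V\Pi=V$ and $V^2=0$, and
$$M=\lambda_1({\rm Id}-\Pi)+\lambda_2\Pi-\zeta V.$$
This gives the invertibility. With $f(\lambda)=\lambda/(1-y\lambda)$, it also gives $f(M)=f(\lambda_1)({\rm Id}-\Pi)+f(\lambda_2)\Pi-\zeta f'(\lambda_2)V$, which is the claim.
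\end{pf}

For a fixed number $n$ of replicas, set $\Xi=N^{-1/2}+\max_{J\subset\{1,\dots,n+6\}}|X_J|$.

\begin{proposition}\label{pcav}
{\rm(a)} Let $F$ depend on the first $N-1$ spins of $n$ replicas, and possibly on $H^-$. For $I\subset\{1,\dots,n+2\}$,
$$
\nu_t\big((\ep_I-q)F\big)=ts\sumstar_JM_{IJ}\,\nu_t(X_JF)+O\big(\nu_t(\Xi^2|F|)\big).
$$
{\rm(b)} Let $\vp$ be a $C^2$ function of $X=(X_J)_{J\subset\{1,\dots,n\}}$. Let $\vp_j$ be the largest absolute value of its derivatives of order $j$ on the cube of half-side $2/N$ centered at $X$. The arrays $w_J=\nu_t(X_J\vp(X))$ and $y_J=\nu_t(\partial_J\vp(X))$ belong to $\mathcal W_n$, and
\begin{equation}\label{stein}
\big\|({\rm Id}-tsM)w-N^{-1}My\big\|\le K\nu_t\big(\Xi^2\vp_0+N^{-1}\Xi\vp_1+N^{-2}\vp_2\big).
\end{equation}
\end{proposition}

\begin{pf}
(a) The function $\rho\mapsto\nu_{t,\rho}((\ep_I-q)F)$ vanishes at $0$, where its derivative is $t\sum^*_JM_{IJ}\nu_{t,0}(F(\Gamma_J-v))$. We have $\Gamma_J-v=sX_J^-+O(\Xi^2)$. By (\ref{deriv}) and (\ref{compar}), the second derivative is $O(\nu_t(\Xi^2|F|))$. For the same reason, $\nu_{t,0}(FX_J^-)-\nu_t(FX_J)$ is of this order.

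(b) By symmetry among sites, $w_I=\nu_t((\ep_I-q)\vp(X))$. Expand
$$
\vp(X)=\vp(X^-)+N^{-1}\sum_J(\ep_J-q)\partial_J\vp(X^-)+O(N^{-2}\vp_2).
$$
Apply (a) to the first term, noting that $\nu_t(X_J\vp(X^-))=w_J+O(N^{-1}\nu_t(\Xi\vp_1))$. For the second term, pass to $\nu_{t,0}$, factorize, and return to $\nu_t$. This gives
$$
\nu_t\big((\ep_I-q)(\ep_J-q)\partial_J\vp(X^-)\big)=M_{IJ}y_J+O\big(\nu_t(\Xi\vp_1+N^{-1}\vp_2)\big),
$$
and (\ref{stein}) follows.
\end{pf}

\section{Behavior of the overlap}\label{sover}

\subsection{Interpolation bounds}

We use Guerra's interpolation \cite{G} in the form of \cite{ASS}, together with two known tools. The first is Talagrand's positivity principle \cite{T03}, in the version of Panchenko \cite[Theorem 1]{P07}.

\begin{theorem}\label{tpos}
For each $\epsilon>0$ there is $K(\epsilon)$ with the following property. On the unit sphere of any Euclidean space there is a random function $G$, which is a mixture of centered Gaussian processes of variance at most $K(\epsilon)$, such that for every probability measure $\mu$ on the sphere the probability measure $\mu_G\propto e^G\mu$ satisfies $\be\mu_G^{\otimes2}(e\cdot e'\le-\epsilon)\le\epsilon$.
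\end{theorem}

Given any map from configurations to unit vectors, we may add to a Hamiltonian an independent copy of $G$ composed with this map. By Jensen's inequality, the expected logarithm of the partition function changes by at most $K(\epsilon)$. We may do this for finitely many maps at once, and apply the theorem to each of them conditionally on the rest.

The second tool is the Poisson-Dirichlet distribution with parameter $m'\in(0,1)$ (see \cite[Chapter 2]{Pbk}). Its weights are $\pi_\omega=u_\omega/\mathcal S$, $\omega\ge1$. Here the $u_\omega$ form a Poisson process with intensity proportional to $u^{-1-m'}du$, and $\mathcal S=\sum u_\omega$ is normalized by $\be e^{-\lambda\mathcal S}=\exp(-\lambda^{m'})$. Let $F_\omega>0$ be i.i.d., integrable and independent of the weights. Then
\begin{equation}\label{PD}
\sum_\omega u_\omega F_\omega\stackrel{\rm(d)}=(\be F^{m'})^{1/m'}\mathcal S,\qquad
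\be\log\sum_\omega\pi_\omega F_\omega=\frac1{m'}\log\be F^{m'},
\end{equation}
and the probability weights proportional to $\pi_\omega F_\omega$ have expected sum of squares $1-m'$.

Let $n\in\{1,2\}$ and $m'=m/n$. Let $\mathcal A\subset\Sigma_N^n$ be a nonempty set on which the $n\times n$ overlap matrix equals a constant $R_*$. Let $S_0,S_1$ be symmetric $n\times n$ matrices. Let $y_i$ and $y_{i,\omega}$ be independent centered Gaussian vectors in $\R^n$, with covariances $\xi'(S_0)$ and $\xi'(S_1)-\xi'(S_0)$, where $\xi'$ acts entrywise. Define
\begin{multline*}
\mathcal F(\rho)=\frac1N\be\log\sum_\omega\pi_\omega\sum_{\mathcal A}\exp\sum_{l\le n}\Big(\sqrt{\rho t}\,H(\si^l)\\
+\sum_i\si_i^l\big[h+\sqrt{(1-t)v}\,z_i+\sqrt{(1-\rho)t}\,(y_i^l+y^l_{i,\omega})\big]\Big).
\end{multline*}
For two samples $((\si^l),\omega)$ and $((\tilde\si^l),\tilde\omega)$ from this system, put $R^{ll'}=N^{-1}\si^l\cdot\tilde\si^{l'}$ and
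$$
\mathcal E=\sum_{l,l'}\Delta_{S^{ll'}}(R^{ll'}),\qquad S=S_1\mbox{ if }\omega=\tilde\omega,\quad S=S_0\mbox{ otherwise.}
$$
The event $\omega\ne\tilde\omega$ has probability $m/n$. Therefore (\ref{cov}) and (\ref{deriv}) give
\begin{equation}\label{guerra}
\mathcal F'(\rho)=\frac t2\sum_{l,l'}\Big[\Delta_{S_1^{ll'}}(R_*^{ll'})-\frac mn\big(\theta(S_1^{ll'})-\theta(S_0^{ll'})\big)\Big]-\frac t2\be\langle\mathcal E\rangle+O(1/N).
\end{equation}
This identity remains true in the presence of the perturbations described above.

For $r\ge q$ put $\tau=\xi'(r)-v$, and let $y$ be centered Gaussian with variance $t\tau$. With $W(x,y)=e^{-t\tau/2}\cosh(x+y)/\cosh x$, set
$$
\Psi_t(m)=\frac1m\be\log\be_yW(Y_v,y)^m+\frac t2(1-m)(\theta(r)-\theta(q)).
$$
Then $\Psi_t(1)=0$, and $\Psi_t\equiv0$ if $r=q$. If $q$ solves (\ref{qq}), then (\ref{D2}) and the monotonicity of $\gamma(v,\cdot)$ give
\begin{equation}\label{Psi}
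\Psi_t'(1)\le\frac t2D(v,v+\tau),\qquad\mbox{with equality if }t=1.
\end{equation}

\begin{lemma}[Guerra's bound]\label{lone}
For any real field $h$, any $q\in[0,1]$, $r\ge q$ and $m\in(0,1)$, we have $p_N(t)\le\Phi_t+\Psi_t(m)+o(1)$, uniformly in $t$.
\end{lemma}

\begin{pf}
Take $n=1$, $\mathcal A=\Sigma_N$, $S_0=q$ and $S_1=r$. Since $\Delta_r(1)=\Delta_q(1)-\tau+\theta(r)-\theta(q)$, integrating (\ref{guerra}) and computing $\mathcal F(0)$ by (\ref{PD}) gives
\begin{equation}\label{exact}
p_N(t)=\Phi_t+\Psi_t(m)-\frac t2\int_0^1\be\langle\mathcal E\rangle\,d\rho+O(1/N).
\end{equation}
Here $\mathcal E\ge0$ whenever the overlap is nonnegative. Repeat the computation with the perturbation of Theorem \ref{tpos} for the map $\si\mapsto\si/\sqrt N$. The error is at most $K\epsilon+K(\epsilon)/N$, and $\epsilon$ is arbitrary.
\end{pf}

\subsection{Two coupled replicas}

For the rest of this section let $\beta\le\beta_c$. Define
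$$
\cg=\Big\{\si:\frac1N\sum_i\si_i\ge\sqrt{q/2}\Big\}.
$$
Let $f_N(t)$ be the expectation of $N^{-1}\log\sum_{\si\notin\cg}e^{H_t(\si)}$. Let $f_N(t,u)$ be the expectation of $N^{-1}\log\sum e^{H_t(\si^1)+H_t(\si^2)}$, the sum being over $\si^1,\si^2\in\cg$ with $R_{1,2}=u$. We only consider those $u$ for which this sum is not empty.

Put $\lambda=\be\tanh Y_v-\sqrt{q/2}$, which is positive by (\ref{magn}). Apply Lemma \ref{lone} with $r=q$ and field $h-\lambda$. Since $(\log\cosh)''\le1$, we get
\begin{equation}\label{outG}
f_N(t)\le\Phi_t+\lambda\sqrt{q/2}+\be\log\frac{\cosh(Y_v-\lambda)}{\cosh Y_v}+o(1)\le\Phi_t-\frac{\lambda^2}2+o(1).
\end{equation}
The reason for restricting to $\cg$ is the following inequality.

\begin{lemma}\label{lineq}
Let $p$ be odd. Suppose that either $r'=u'\ge0$, or $r'=q$ and $u'\ge0$. If $x_1,x_2\ge0$ and $x_1+x_2+2x_3\ge2q$, then
$$
\Delta_{r'}(x_1)+\Delta_{r'}(x_2)+2\Delta_{u'}(x_3)\ge0.
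$$
\end{lemma}

\begin{pf}
The functions $\Delta_{r'}$ and $\Delta_{u'}$ are convex and nonnegative on $[0,\infty)$. So it suffices to show that $\Delta_{r'}(x)+\Delta_{u'}(x_3)\ge0$ when $x=(x_1+x_2)/2$ and $x_3<0$.

Let $r'=u'$. Expanding around the midpoint $(x+x_3)/2\ge0$, the odd powers of $x-x_3$ cancel, and $\xi(x)+\xi(x_3)\ge2\xi((x+x_3)/2)$. The claim follows.

Let $r'=q$. Since $x\ge q+|x_3|$, the binomial formula gives $\Delta_q(x)\ge\Delta_q(q+|x_3|)\ge\xi(|x_3|)$. On the other hand $\Delta_{u'}(x_3)=-\xi(|x_3|)+|x_3|\xi'(u')+\theta(u')\ge-\xi(|x_3|)$.
\end{pf}

Given $u\in[-1,1]$, let $u_1=u$ if $p$ is even and $u_1=\max(u,0)$ if $p$ is odd. Let $u_0$ be the point of $[-q,q]$ nearest to $u_1$. Put $r=\max(q,|u_1|)$ and $\tau=\xi'(r)-v$, and let $\varsigma=\pm1$ be the sign of $u_1$, with $\varsigma=1$ if $u_1=0$. Let $(Y^1,Y^2)$ be Gaussian with means $h$, variances $v$ and covariance $(1-t)v+t\xi'(u_0)$, and let $y$ be as above. Set
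$$
W_1=W(Y^1,y),\qquad W_2=W(Y^2,\varsigma y),\qquad T=\tanh(Y^1+y)\tanh(Y^2+\varsigma y),
$$
$$
\Lambda(\lambda,m)=-\lambda u+\frac2m\be\log\be_y\big[W_1W_2(\cosh\lambda+T\sinh\lambda)\big]^{m/2}+t(1-m)(\theta(r)-\theta(q)).
$$
Finally let $\Lambda_*(t,u)=\inf\{\Lambda(\lambda,m):|\lambda|\le1,\ \frac12\le m\le\frac32\}$.

\begin{proposition}\label{ptwo}
Uniformly in $t$ and $u$, $\ f_N(t,u)\le2\Phi_t+\Lambda_*(t,u)+o(1)$.
\end{proposition}

\begin{pf}
Use (\ref{guerra}) with $n=2$, $\mathcal A=\{(\si^1,\si^2)\in\cg^2:R_{1,2}=u\}$ and
$$
S_0=\begin{pmatrix}q&u_0\\u_0&q\end{pmatrix},\qquad S_1=\begin{pmatrix}r&u_1\\u_1&r\end{pmatrix},\qquad\mbox{so that}\quad
\xi'(S_1)-\xi'(S_0)=\tau\begin{pmatrix}1&\varsigma\\\varsigma&1\end{pmatrix}.
$$
We have $\theta(u_1)-\theta(u_0)=\theta(r)-\theta(q)$ and $\Delta_{u_1}(u)\le0$. So the first term of (\ref{guerra}) is at most $t[\Delta_q(1)-\tau+(1-m)(\theta(r)-\theta(q))]$. To bound $\mathcal F(0)$, insert the factor $e^{\lambda N(R_{1,2}-u)}$, drop the constraints and use (\ref{PD}). The two contributions add up to $2\Phi_t+\Lambda(\lambda,m)$, and $\mathcal F(1)=f_N(t,u)$.

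It remains to control $\mathcal E$. For even $p$ it is nonnegative by convexity. Let $p$ be odd, and put $x=(\si^1+\si^2)/2$ and $\bar x=N^{-1}\sum_ix_i$. Perturb the system as in Theorem \ref{tpos}, using the $k+3$ maps that send $(\si^1,\si^2)$ to the normalizations of
$$
\si^1,\qquad\si^2,\qquad x-\bar x(1,\dots,1),\qquad(\si^1+{\rm i}\si^2)^{\otimes j}\quad(1\le j\le k).
$$
Complex vectors are regarded as real ones, and the zero vector is sent to an arbitrary unit vector. Recall that $\bar x\ge\sqrt{q/2}$ on $\mathcal A$. Hence, for each $\rho$, outside an event of probability $(k+3)\epsilon$,
\begin{equation}\label{constr}
R^{11},R^{22}\ge-\epsilon,\qquad\frac14\sum_{l,l'}R^{ll'}\ge\frac q2-\epsilon,\qquad{\rm Re}\,\mathsf z^j\ge-\epsilon\quad(j\le k),
\end{equation}
where $\mathsf z=\frac12(R^{11}+R^{22}+{\rm i}(R^{21}-R^{12}))$.

As $\epsilon\downarrow0$ and $k\uparrow\infty$, the compact subsets of $[-1,1]^4$ defined by (\ref{constr}) decrease. On their intersection all the powers of $\mathsf z$ have nonnegative real part, so $\mathsf z$ is real and $R^{12}=R^{21}$. There Lemma \ref{lineq} gives $\mathcal E\ge0$, for both $S_0$ and $S_1$ and for every $u$. By compactness, given $\eta>0$ we can choose $k$ and then $\epsilon\le\eta/(k+3)$, independently of $u$, such that (\ref{constr}) implies $\mathcal E\ge-\eta$. Then $\be\langle\mathcal E\rangle\ge-K\eta$. The perturbation changes $\mathcal F(0)$ and $\mathcal F(1)$ by at most $K(\eta)/N$, and $\eta$ is arbitrary.
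\end{pf}

\begin{lemma}\label{lgap}
For each $\epsilon>0$, $\sup\{\Lambda_*(t,u):t\in[0,1],\ u\le q-\epsilon\}<0$. If $\beta<\beta_c$, then $\Lambda_*(t,u)\le-c(u-q)^2$ for all $t$ and $u$.
\end{lemma}

\begin{pf}
By the Cauchy-Schwarz inequality, $\Lambda(0,1)\le0$. The first two derivatives of $\log(\cosh\lambda+T\sinh\lambda)$ are bounded by $1$. So $|\partial_\lambda\Lambda(\lambda,1)|\le2$ and $\partial_\lambda^2\Lambda(\lambda,1)\le2$, whence
\begin{equation}\label{quad}
\Lambda_*\le\Lambda(0,1)-\tfrac14\big(\partial_\lambda\Lambda(0,1)\big)^2.
\end{equation}

{\it Case 1: $u<q$ and $\tau=0$.} As a function of the covariance, $\be\tanh Y^1\tanh Y^2$ has derivative $\be\sech^2Y^1\sech^2Y^2\le a(v)$, and it equals $q$ when the covariance is $v$. Since $u\le u_0<q$ and $\xi''<s$ on $(-q,q)$,
$$
\partial_\lambda\Lambda(0,1)\ge q-u-a(v)(\xi'(q)-\xi'(u_0))>(1-\alpha(v))(q-u)\ge0.
$$

{\it Case 2: $p$ is even and $u<-q$.} If $t>0$, equality in the Cauchy-Schwarz inequality requires $\cosh(Y^1+y)$ and $\cosh(Y^2-y)$ to be proportional as functions of $y$, that is, $Y^1+Y^2=0$. This has probability zero since $h>0$. So $\Lambda(0,1)<0$. If $t=0$, then $\partial_\lambda\Lambda(0,1)=q-u\ne0$.

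{\it Case 3: $u>q$ and $\beta<\beta_c$.} Now $\Lambda(0,m)=2\Psi_t(m)$. If $t>0$, this is negative for $m$ slightly larger than $1$, by (\ref{Psi}) and Proposition \ref{pvc}. Also $\partial_\lambda\Lambda(0,1)=\gamma(v,t\tau)-u$, which is not zero for $t=0$. For all $t$ it is at most
$$
\gamma(v,\tau)-u=-(1-\alpha(v))(u-q)+o(u-q)\qquad\mbox{as }u\downarrow q.
$$

Thus $\Lambda_*<0$ in all three cases. It is upper semicontinuous in $(t,u)$, being an infimum of continuous functions, and so it is bounded away from zero on the compact sets in question. Near $u=q$, the quadratic bound follows from (\ref{quad}) and Cases 1 and 3.
\end{pf}

\subsection{Self averaging property}

\begin{proposition}\label{pself}
Let $\beta\le\beta_c$ and $\epsilon>0$. Uniformly in $t$, we have $d_N(t)\to0$ and
$$\nu_t(X_{1,2}\le-\epsilon)\le Ke^{-N/K}.$$
If $\beta<\beta_c$, then also $\nu_t(|X_{1,2}|\ge\epsilon)\le Ke^{-N/K}$. If $\beta_c<\beta_\at$, then $\nu_t(R_{1,2}<0)\le Ke^{-N/K}$ uniformly in $t$ and in $\beta$ in a neighborhood of $\beta_c$.
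\end{proposition}

\begin{pf}
Fix $\eta>0$. Each restricted free energy is within $\eta/4$ of its mean outside an event of probability $2e^{-c\eta^2N}$, by Gaussian concentration. There are at most $N+1$ values of $u$. So by (\ref{outG}) and Proposition \ref{ptwo}, for large $N$ and outside an event of exponentially small probability,
\begin{equation}\label{tails}
\langle{\bf 1}_{\si\notin\cg}\rangle_t\le e^{N(d_N(t)-c_0+\eta)},\qquad
\langle{\bf 1}_{\si^1,\si^2\in\cg,\,R_{1,2}=u}\rangle_t\le e^{N(2d_N(t)+\Lambda_*(t,u)+\eta)}
\end{equation}
for all $u$. Here $c_0>0$ does not depend on $\eta$.

Let $\beta<\beta_c$. If $d_N(t)\le c_0/2$, then (\ref{tails}) and Lemma \ref{lgap} give $\nu_t(X_{1,2}^2)\le K(d_N(t)^++\eta)+o(1)$. If $d_N(t)>c_0/2$, this bound is trivial. Since $|\Delta_q(R_{1,2})|\le KX_{1,2}^2$ and $\eta$ is arbitrary, (\ref{dN}) yields $|d_N'|\le K|d_N|+o(1)$. By Gronwall's lemma, $d_N\to0$ uniformly in $t$.

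We have $\be\max|H|\le KN$. Hence $p_N(t)$, and the restricted free energies over any fixed sets, are Lipschitz functions of $(\beta,\sqrt v)$, uniformly in $N$ and $t$. So $d_N\to0$ uniformly at $\beta_c$ as well.

The tail bounds now follow from (\ref{tails}) and Lemma \ref{lgap}. For the last claim, keep the set $\cg$ of $\beta_c$. By the Lipschitz property, the exponents in (\ref{tails}) for $u<0$ stay negative under a small change of $\beta$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{tfree} (b)]
We have just shown that $p_N\to\Phi(\beta_c,q)$. Each $p_N$ is convex in $\beta$. With $q$ fixed at its value for $\beta_c$, Lemma \ref{lone} gives $\limsup p_N(\beta)\le\Phi(\beta,q)$ for all $\beta$. Therefore
$$
\partial_\beta p_N(\beta_c)\to\partial_\beta\Phi(\beta_c,q)=\frac{\beta_c}2(1-q^p).
$$
Since $\partial_\beta p_N=\frac\beta2(1-\nu(R_{1,2}^p))+O(1/N)$, we get $\nu(R_{1,2}^p)\to q^p$. Together with the bound on the lower tail, this implies $R_{1,2}\to q$.
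\end{pf}

\subsection{Exponential moments}

\begin{theorem}\label{texp}
If $\beta<\beta_c$, there is $\delta>0$ such that $\nu_t(\exp(\delta NX_{1,2}^2))\le K$ for all $N$ and $t$.
\end{theorem}

\begin{pf}
Let $\delta\le1$, $X=X_{1,2}$ and $E=\exp(\delta NX^2)$. Apply (\ref{stein}) to $\vp=XE$, for which $\vp_j\le KN^j\Xi^{j+1}E$, $j=0,1,2$. Since $s\lambda_1=\alpha(v)<1$, the operators $({\rm Id}-tsM)^{-1}$ are bounded uniformly in $t$. Hence
$$
\nu_t(X^2E)\le KN^{-1}\nu_t\big((1+2\delta NX^2)E\big)+K\nu_t(\Xi^3E).
$$
We have $|X_J|^3E\le|X|^3E+|X_J|^3\exp(\delta NX_J^2)$, and $X_J$ has the same law as $X$. So, with $K_1$ independent of $\delta$,
$$
\nu_t(X^2E)\le K_1\big[N^{-1}\nu_t(E)+\delta\nu_t(X^2E)+\nu_t(|X|^3E)\big].
$$
Take $\epsilon=1/(4K_1)$ and use $\nu_t(|X|^3E)\le\epsilon\nu_t(X^2E)+8e^{4\delta N}\nu_t(|X|\ge\epsilon)$. By Proposition \ref{pself}, the last term is exponentially small for a suitable $\delta\le\epsilon$. We obtain $\nu_t(NX^2E)\le K_2(\nu_t(E)+1)$. Since $E\le e^{2K_2}+NX^2E/(2K_2)$, it follows that $\nu_t(E)\le2e^{2K_2}+1$.
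\end{pf}

\section{Central limit theorem and free energy}\label{sclt}

\begin{pf}[Proof of (i) $\Rightarrow$ (iii), (iv) and (\ref{clt})]
Statement (iii) is Theorem \ref{texp} for $t=1$. That theorem also shows that all the moments of $\sqrt N\,\Xi$ are bounded. Put $\tilde X=\sqrt NX$, and apply (\ref{stein}) to $\vp(X)=P(\tilde X)$. The right hand side is $O(1/N)$. By Lemma \ref{lalg}, uniformly in $t$,
\begin{equation}\label{wick}
\nu_t\big(\tilde X_IP(\tilde X)\big)=\sum_J\mathcal C_{IJ}(ts)\,\nu_t\big(\partial_JP(\tilde X)\big)+O(N^{-1/2}).
\end{equation}
In particular $\mathcal C$ is a limit of covariance matrices, and hence a covariance. Without the error term, (\ref{wick}) is the recursion that determines the moments of a centered Gaussian array. So (\ref{clt}) follows by induction on the degree, and (iv) by the method of moments.
\end{pf}

\begin{pf}[Proof of Theorem \ref{tfree} (a)]
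We have $\Delta_q(R_{1,2})=\frac s2X_{1,2}^2+O(|X_{1,2}|^3)$. By (\ref{dN}) and (\ref{wick}),
$$
Nd_N(1)=\frac14\int_0^s\mathcal C_{II}(y)\,dy+\frac{\xi''(1)-s}4+O(N^{-1/2}).
$$
It remains to integrate
$$
\mathcal C_{II}(y)=\frac{3\lambda_1}{1-y\lambda_1}-\frac{2\lambda_2}{1-y\lambda_2}-\frac\zeta{(1-y\lambda_2)^2},
$$
which gives the stated formula.
\end{pf}

\section{Optimality}\label{sopt}

Both (iii) and (iv) imply (ii). To finish the proof of Theorem \ref{tmain}, we show that (ii) fails for $\beta\ge\beta_c$.

We will compare the systems of sizes $N$ and $N-1$, as in \cite{ASS}. Let $q\in[0,1]$ be arbitrary and $v=\xi'(q)$. The Hamiltonian of size $N-1$ has the law of $H^-$ plus an independent Gaussian field with covariance
$$
\Theta_J=\theta(q+X_J^-)+N^{-1}\Theta^*(X^-_J)+O(N^{-2}),
$$
where $\Theta^*$ is a polynomial with coefficients continuous in $(\beta,q)$. Let $\tilde\nu_\rho$ correspond to $H^-$ plus $\sqrt\rho$ times this field, with external field $h$. On functions of the first $N-1$ spins, $\tilde\nu_0=\nu_{1,0}$. By (\ref{deriv}),
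\begin{multline}\label{incr}
\be\log Z_N-\be\log Z_{N-1}=\be\log2\cosh Y_v+\tfrac12(\Gamma_{1,1}-v-\Theta_{1,1})\\
+\frac12\int_0^1\big[\tilde\nu_\rho(\Theta_{1,2})-\nu_{1,\rho}\big(\ep_1\ep_2(\Gamma_{1,2}-v)\big)\big]d\rho.
\end{multline}
By (\ref{compar}), both $\tilde\nu_\rho$ and $\nu_{1,\rho}$ are at most $K\nu$ on nonnegative functions.

\subsection{Beyond the critical point}

\begin{pf}[Proof of Theorem \ref{tfree} (c)]
We have $\partial_x\Phi(\beta,x)=\frac12\xi''(x)(x-Q(\xi'(x)))$. This is negative for small $x>0$ and positive at $x=1$. So the minimum is attained at a solution $q$ of (\ref{qq}). The number $v=\xi'(q)$ satisfies $\beta(v)=\beta>\beta_c$, hence $v>v_c$, and $D(v,\xi'(r))>0$ for some $r>q$. By (\ref{Psi}), $\Psi_1(m)<0$ for some $m<1$. Lemma \ref{lone} gives the strict inequality.

Suppose that $R_{1,2}\to q_0$ in probability. Then $q_0\in[0,1]$, because $\nu(R_{1,2})\ge0$. Take $q=q_0$ in (\ref{incr}). The right hand side tends to
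$$
\be\log2\cosh Y_v+\tfrac12\big(\xi'(1)-v-\theta(1)+\theta(q_0)\big)=\Phi(\beta,q_0).
$$
So $p_N\to\Phi(\beta,q_0)$, which contradicts the first part.
\end{pf}

In particular (ii) fails for $\beta>\beta_c$.

\subsection{At the critical point}

Suppose that (ii) holds at some $\beta\le\beta_c$, with $\delta\le1$. We know that $R_{1,2}\to q$, so $q_0=q$. Since $\Xi$ is bounded,
\begin{equation}\label{hyp}
\nu(\Xi^2)=O(1/N),\qquad\nu(\Xi^3)=O(N^{-1-\delta/2}).
\end{equation}

First let $\beta=\beta_c=\beta_\at$. Here we use the combination of overlaps from \cite[Section 5]{BMRT}. Apply (\ref{stein}) with $n=4$ and $\vp=X_{1,3}$. The linear form $\ell(w)=w_{1,3}-w_{1,4}-w_{2,3}+w_{2,4}$ vanishes on the ranges of $U$ and $V$. Hence
$$
(1-s\lambda_1)\ell(w)=\lambda_1/N+O(N^{-1-\delta/2}).
$$
This is impossible, since $s\lambda_1=1$.

From now on let $\beta_c<\beta_\at$, and assume (ii) at $\beta_c$. By (\ref{stein}), (\ref{hyp}) and Lemma \ref{lalg}, for every $\beta\le\beta_c$,
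\begin{equation}\label{second}
\nu(X_J)=O(1/N),\qquad\nu(X_IX_J)=N^{-1}\mathcal C_{IJ}(s)+O(N^{-1-\delta/2}).
\end{equation}
For $L>0$ put $\eta=L/\sqrt N$ and $\beta'=(1+\eta)\beta_c$. We will estimate $\be\log Z_N(\beta')$ from both sides, with constants that do not depend on $L$.

\begin{lemma}\label{lO1}
Under these assumptions, $\be\log Z_N(\beta_c)=N\Phi(\beta_c)+O(1)$.
\end{lemma}

\begin{pf}
Let $\beta\le\beta_c$, and expand (\ref{incr}) to second order. Up to $O(\Xi^3)$,
\begin{align*}
\Gamma_J-v&=sX_J^-+\tfrac12\xi'''(q)(X_J^-)^2+\Gamma^*(0)/N,\\
\Theta_J-\theta(q)&=qsX_J^-+\tfrac12\theta''(q)(X_J^-)^2+\Theta^*(0)/N.
\end{align*}
In the quadratic and constant terms we may set $\rho=0$, factorize, and then replace $\nu_{1,0}((X^-_J)^2)$ by $\nu(X_J^2)$, all at a cost $O(\nu(\Xi^3))$. For the linear terms, Taylor's formula in $\rho$ and (\ref{deriv}) give, up to the same error,
\begin{align*}
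\nu_{1,\rho}(\ep_1\ep_2X^-_{1,2})&=q\,\nu_{1,0}(X^-_{1,2})+\rho s\sumstar_J\nu_{1,0}(\ep_1\ep_2\ep_J)\,\nu(X_{1,2}X_J),\\
\tilde\nu_\rho(X^-_{1,2})&=\nu_{1,0}(X^-_{1,2})+\rho qs\sumstar_J\nu(X_{1,2}X_J).
\end{align*}
The two terms containing $\nu_{1,0}(X_{1,2}^-)$ cancel in (\ref{incr}). So by (\ref{second})
$$
\be\log Z_N-\be\log Z_{N-1}=\Phi(\beta)+\frac{c_1(\beta)}N+O(N^{-1-\delta/2}),
$$
where $c_1$ is a continuous function on $(0,\beta_c]$. For $\beta<\beta_c$, Theorem \ref{tfree} (a) forces $c_1(\beta)=0$. Hence $c_1(\beta_c)=0$, and we sum over $N$.
\end{pf}

\begin{lemma}\label{llow}
Under the same assumptions, $\liminf_N[\be\log Z_N(\beta')-N\Phi(\beta')]\ge-K$, where $K$ does not depend on $L$.
\end{lemma}

\begin{pf}
All Gibbs averages are taken at $\beta_c$. Write $H^l=H(\si^l)$ and
$$
\chi=\xi(1)-\xi(q)-\frac{2v^2\lambda_2}{1-s\lambda_2}.
$$

{\bf Step 1:} We prove a central limit theorem for the energy. Fix real numbers $x_1,\dots,x_n$ with sum zero, and put $x_l=0$ for $l>n$. For $\lambda\in[0,1]$ let
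$$
f=\exp\Big({\rm i}\lambda N^{-1/2}\sum_lx_lH^l\Big),\qquad w_J=\nu(X_Jf).
$$
Integrate by parts, using (\ref{cov}) and $\xi(R_J)=\xi(q)+vX_J+O(X_J^2)$. Since $\sum x_l=0$, (\ref{hyp}) gives
\begin{equation}\label{en1}
\frac1{\sqrt N}\sum_lx_l\nu(H^lf)=v\sqrt N\sum_lx_lw_{l\bullet}+{\rm i}\lambda|x|^2(\xi(1)-\xi(q))\nu(f)+O(N^{-1/2}).
\end{equation}
Let $f^-$ be defined as $f$, with $H^-$ in place of $H$. Two integrations by parts show that $\nu(g(\si)^2)\le K$. So by symmetry among sites
$$
w_I=\nu\big((\ep_I-q)f^-\big)+\frac{{\rm i}\lambda}{\sqrt N}\sum_lx_l\,\nu\big((\ep_I-q)\ep_lg(\si^l)f^-\big)+O(1/N).
$$
By Proposition \ref{pcav} (a), the first term is $s(Mw)_I+O(1/N)$. Integrating by parts in $g$, with $n'=n+2$, the $l$th expectation in the second term equals
$$
\nu\Big((\ep_I-q)\ep_lf^-\Big[\sum_{l'\le n'}\ep_{l'}\Gamma_{l,l'}-n'\ep_{n'+1}\Gamma_{l,n'+1}\Big]\Big).
$$
At a cost $O(N^{-1/2})$, we replace $\Gamma_{l,l'}$ by $v$ for $l'\ne l$, and $\nu$ by $\nu_{1,0}$. The term $l'=l$ then vanishes. With $y_{l,l'}=x_l+x_{l'}$, we obtain
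$$
({\rm Id}-sM)w={\rm i}\lambda N^{-1/2}v\,\nu(f)My+O(1/N).
$$
Now $y_{l\bullet}=-2x_l$ and $\sum^*_Jy_J=0$, so $My=\lambda_2y$. Solving for $w$ and substituting in (\ref{en1}), we find
$$
\frac d{d\lambda}\nu(f)=-\lambda\chi|x|^2\nu(f)+O(N^{-1/2}),
$$
uniformly in $\lambda$. At $\lambda=1$ this gives $\nu(f)\to\exp(-\chi|x|^2/2)$, and in particular $\chi\ge0$. Let a bar denote the average over $l\le n$. We have shown that $(N^{-1/2}(H^l-\bar H))_{l\le n}$ converges in law to $(\sqrt\chi(z_l-\bar z))_{l\le n}$, with independent standard Gaussian $z_l$.

{\bf Step 2:} By Jensen's inequality,
$$
\be\log Z_N(\beta')-\be\log Z_N(\beta_c)=\be\log\langle e^{\eta H}\rangle\ge\eta\nu(H)+\nu\Big(\log\frac1n\sum_{l\le n}e^{\eta(H^l-\bar H)}\Big).
$$
The last logarithm is nonnegative. Apply Fatou's lemma as $N\to\infty$, and again as $n\to\infty$ together with the law of large numbers. This gives
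$$
\liminf_N\big[\be\log\langle e^{\eta H}\rangle-\eta\nu(H)\big]\ge L^2\chi/2.
$$
Also $\nu(H)=N(\xi(1)-\xi(q))+O(1)$, by (\ref{cov}) and (\ref{second}).

On the other hand $\Phi'(\beta)=\frac\beta2(1-q^p)$. Differentiating (\ref{qq}) and using $Q'(v)=\lambda_2$ gives $\beta\,dq/d\beta=2v\lambda_2/(1-s\lambda_2)$. Hence $\beta\Phi'=\xi(1)-\xi(q)$ and $\beta^2\Phi''=\chi$, so that
$$
N\Phi(\beta')=N\Phi(\beta_c)+N\eta(\xi(1)-\xi(q))+L^2\chi/2+o(1).
$$
We conclude by Lemma \ref{lO1}.
\end{pf}

The matching upper bound does not use (ii).

\begin{lemma}\label{lup}
If $\beta_c<\beta_\at$, then $\limsup_N[\be\log Z_N(\beta')-N\Phi(\beta')]\le K-cL^2$, where $K$ and $c$ do not depend on $L$.
\end{lemma}

\begin{pf}
Here $\xi$, $q$ and $v$ are those of $\beta'$, so that $v-v_c\ge c\eta$. Take $x_*$ from Proposition \ref{pvc}, and define $r$ by $\xi'(r)=x_*$. Lemma \ref{lmono} gives $D(v,x_*)\ge c\eta$. By (\ref{Psi}),
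$$
\Psi_1(m)\le-c\eta(1-m)+K(1-m)^2\qquad\mbox{for }\tfrac12\le m\le1.
$$
For $m=1-c'\eta$ with $c'$ small, we get $N\Psi_1(m)\le-cL^2$. Now use the identity (\ref{exact}) at $t=1$, without perturbation. Since $\mathcal E\ge-K{\bf 1}_{R^{11}<0}$, it is enough to show that $R^{11}<0$ has probability $o(1/N)$ in the interpolating system, uniformly in $\rho$.

Let $\langle\cdot\rangle_\rho$ be the Gibbs average for the Hamiltonian $H_\rho$ of Section \ref{scav}, and let $\tau'=(1-\rho)\tau$. The interpolating measure is obtained from $\langle\cdot\rangle_\rho$ by means of the weights $\pi_\omega e_\omega(\si)$, where
$$
e_\omega(\si)=\exp\big(\sqrt{\tau'}\,\tilde z_\omega\cdot\si-N\tau'/2\big)
$$
and the $\tilde z_\omega$ are independent standard Gaussian vectors. Write $\be'$ for the expectation in these vectors, and $F_\omega=\langle e_\omega\rangle_\rho$. The Gibbs probability of a negative overlap is $\mathcal N/(\sum\pi_\omega F_\omega)^2$, with
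$$
\mathcal N=\sum_{\omega,\tilde\omega}\pi_\omega\pi_{\tilde\omega}\big\langle e_\omega(\si^1)e_{\tilde\omega}(\si^2){\bf 1}_{R_{1,2}<0}\big\rangle_\rho.
$$
The expectation $\be'e_\omega(\si^1)e_{\tilde\omega}(\si^2)$ equals $1$ or $e^{N\tau'R_{1,2}}$. Hence $\be\mathcal N\le\nu_\rho(R_{1,2}<0)\le Ke^{-N/K}$, by Proposition \ref{pself}.

For the denominator, note that $\be'F_\omega=1$ and $\be'F_\omega^2\le e^{N\tau}$. H\"older's inequality gives $\be'F_\omega^m\ge e^{-N\tau(1-m)}=e^{-o(N)}$. The Laplace transform of $\mathcal S$ yields $\bp(\mathcal S\ge x)\le2x^{-m}$ and $\bp(\mathcal S\le1/x)\le\exp(1-x^m)$. So by (\ref{PD}), for any fixed $\epsilon>0$, we have $\sum\pi_\omega F_\omega\ge e^{-\epsilon N}$ outside an event of exponentially small probability. Taking $\epsilon$ small finishes the proof.
\end{pf}

For large $L$, Lemmas \ref{llow} and \ref{lup} contradict each other. So (ii) fails at $\beta_c$, and Theorem \ref{tmain} is proved.

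\section{The Almeida-Thouless line}\label{sat}

\begin{pf}[Proof of Proposition \ref{pat}]
(a) The assumption implies $h\ge2$. A Gaussian change of measure gives $\be\sech Y_h=e^{-h/2}$. Both $a(h)$ and $1-Q(h)$ are at most this number, so $\alpha(h)\le1$. Thus $v=v_\at\ge h\ge2$.

We now use an inequality of Lopatto \cite{L}, and recall its proof. Let $w$ be the even part of the density of $Y_v$, divided by $\cosh$. It is proportional to $e^{-x^2/2v}\cosh(hx/v)/\cosh x$, and so it decreases in $|x|$ because $h\le v$. So does $k=\sech^3$. Integrating $(w(x)-w(x'))(k(x)-k(x'))\ge0$ against the heat kernel gives
$$
\partial_\tau\gamma(v,\tau)=e^{-\tau/2}\int w(x)\,\be k(x+\sqrt\tau z')\,dx\le e^{-\tau/2}\int wk\,dx=e^{-\tau/2}a(v).
$$
Since $v\ge2$ and $a=\kappa Q/v$, the right hand side is at most $a(1+\tau/v)^{\kappa-1}=\partial_\tau[Q(1+\tau/v)^\kappa]$. The integrand in (\ref{D1}) is therefore nonpositive, and $v_c=v_\at$.

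(b) We have $\mathcal LS=-\frac12\sech^2$, $0\le S\le K\sech$ and $P_\tau\sech=e^{-\tau/2}\sech$. Hence
\begin{equation}\label{entropy}
\int_0^\infty(1-\gamma(v,\tau))\,d\tau=2\be S(Y_v)\le2\log2,\qquad1-\gamma(v,\tau)\le e^{-\tau/2}.
\end{equation}
Taking $r=1$ in (\ref{D2}), we get for $\beta\le\beta_c$
\begin{equation}\label{upper}
\frac{\beta^2}2\big(1-pq^{p-1}+(p-1)q^p\big)=\Delta_q(1)\le2\be S(Y_v).
\end{equation}
At $h=0$, the Poincar\'e inequality gives $\alpha(v)\ge p-1>1$ for every $v>0$. So $v_\at\to0$ as $h\to0$. Then $q\to0$, and (\ref{upper}) gives the bound on $\beta_c$. Moreover $Q(v_\at)\le(p-1)v_\at$, so $\beta_\at^2\ge c\,v_\at^{2-p}\to\infty$.

(c) For fixed $v$, $\alpha(v)\to\infty$ as $p\to\infty$. So $v_\at\to0$, and $q\to\tanh^2h$ uniformly in $\beta\le\beta_\at$. Since $(p-1)v_\at=Q/a$ has a positive limit, $\beta_\at\to\infty$, as already observed in \cite{BMRT}. By (\ref{upper}), $\limsup\beta_c^2\le4S(h)$.

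Conversely, fix $\beta$ with $\beta^2<4S(h)$, and choose $T$ such that $2S(h)-2e^{-T/2}>\beta^2/2$. The function
$$
r(\tau)=q(1+\tau/v)^\kappa=\Big(\frac{2(v+\tau)}{p\beta^2}\Big)^\kappa
$$
is increasing and concave, and it tends to $1$ as $p\to\infty$ for each $\tau>0$. For all $\tau$ we have $\int_0^\tau(1-r)\le\Delta_q(1)\le\beta^2/2$. By (\ref{D1}) and (\ref{entropy}), $D(v,v+\tau)<0$ for $\tau\ge T$ and large $p$.

For $\tau\le T$ we have $\gamma(v,\tau)\le\min(q+\tau,\gamma(v,T))$, and $\gamma(v,T)$ stays away from $1$. Fix $\tau_0\in(0,1-\tanh^2h)$. For large $p$, $r(\tau_0)\ge\max(q+\tau_0,\gamma(v,T))$. By concavity and monotonicity, $r\ge\gamma(v,\cdot)$ on $[0,T]$. Thus $D(v,\cdot)\le0$, that is, $\beta\le\beta_c$ for large $p$.
\end{pf}

\end{document}
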